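\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\C{\mathcal{C}}
\newcommand\inv{^{-1}}

\begin{document}

\title{Rational Chains Under Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebraic function over $\QQ$ seldom takes a rational value at a rational point, and it is harder still for this to happen several times in a row.
It can happen, though.
One branch of $F(x)=(x+\sqrt{x}+1)^2$ sends the square $t^2$ to the square $(t^2+t+1)^2$, so every rational square starts an infinite rational orbit.
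This paper is about the following question.

\begin{question}
Which algebraic functions have infinitely many rational orbit segments of a given length?
\end{question}

Let $K\subseteq\CC$ be a finitely generated field.
A \emph{correspondence} $F$ over $K$ is a reduced curve $\C_F\subseteq\PP^1\times\PP^1$ over $K$ with no horizontal or vertical component.
A \emph{chain of length $n$} is a tuple $(p_0,\dots,p_n)$ with every $(p_i,p_{i+1})\in\C_F$, and it is a \emph{$K$-chain} if every $p_i\in\PP^1(K)$.
Let $X_n$ be the normalization of the curve of chains of length $n$; this is the iterated fiber product $\C_{F^n}$ of \cite{Hyde}.
Let $f,g:X_1\to\PP^1$ be the first and second projections, and call $(d,e):=(\deg f,\deg g)$ the \emph{degree} of $F$.
Transposing $F$ exchanges $d$ and $e$.
Irreducibility is always meant over $\CC$.

Hyde \cite[Thm.~1.1]{Hyde} showed that if $d,e\ge2$, the curve $X_{12}$ is irreducible, and there are infinitely many $K$-chains of length $12$, then $F$ belongs to an exceptional list.
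When $\min(d,e)=2$, his description of that list uses the sixteenth iterate.
Our first result replaces both numbers by $6$.
Write $\pi(z):=(z+z\inv)/2$, and let $T_d$ be the Chebyshev polynomial with $T_d(\pi(z))=\pi(z^d)$.
Suppose that $X_1\cong\PP^1$, and allow any choice of coordinates on $X_1$ and on the target $\PP^1$.
\begin{enumerate}
\item $F$ has \emph{power type of level $k$} if $f=z^d$ and $g=z^ah(z)^{d^k}$, where $h\in\CC(z)$ and $\gcd(a,d)=1$.
\item $F$ has \emph{Chebyshev type of level $k$} if $f=T_d$ and $g\pi=\pi\tilde g$, where $\tilde g=z^ah(z)^{d^k}$ is as in (1) and $\tilde g(1/z)=1/\tilde g(z)$.
\item $F$ is a \emph{Latt\`es pair} if $f\pi_1=\pi_0\psi$ and $g\pi_1=\pi_0\phi$ for some cyclic quotients $\pi_i:E_i\to\PP^1$ of genus one curves and some maps $\psi,\phi:E_1\to E_0$.
\end{enumerate}

\begin{theorem}\label{thm: intro six}
Let $F$ be a correspondence over $K$ with $2\le d\le e$ and $X_6$ irreducible.
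If $F$ has infinitely many $K$-chains of some length $n\ge6$, then $F$ has power or Chebyshev type of level $5$, or is a Latt\`es pair.
If $6$ is replaced by $5$, then $F$ need not lie in any of the three families.
\end{theorem}

This follows from Theorem~\ref{thm: six}, which is an exact classification, and Example~\ref{ex: five}.
Sharpness refers to these three families.
The word ``exceptional'' in \cite{Hyde} is broader when $d=2$, and we do not determine the best constant for that weaker conclusion.

Hyde also asked for a version of his theorem with no irreducibility hypothesis on the iterates.
Our second result gives one whenever $d\ne e$.
The list has to grow, as the opening example shows.
We say $F$ is \emph{special} if there are a curve $Y$ of genus at most one, commuting nonconstant maps $A,B:Y\to Y$, and nonconstant maps $x_0,\dots,x_m:Y\to\PP^1$ with $m\ge1$, such that
\begin{equation}\label{eqn: special}
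(x_i,x_{i+1})(Y)\subseteq\C_F\quad(0\le i<m),\qquad x_mA=x_0B,
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $A$ or $B$ is the identity;
\item[(b)] $Y=\PP^1$ and $A,B$ are power maps $z^k,z^l$ with $k,l\in\ZZ$;
\item[(c)] $Y$ is an elliptic curve and $A,B$ are endomorphisms.
\end{enumerate}
This property is preserved by transposition.

\begin{theorem}\label{thm: intro special}
Suppose that $d\ne e$, or that $d=e\le3$.
There is an effectively computable $N=N(d,e)$ such that, for every $K$ and every $F$ over $K$ of degree $(d,e)$ with $\C_F$ irreducible, the following are equivalent.
\begin{enumerate}
\item For some finite extension $L/K$ there are infinitely many $L$-chains of length $N$.
\item For some finite extension $L/K$ there are infinitely many $L$-chains of every length.
\item $F$ is special.
\end{enumerate}
\end{theorem}

Here $N$ must depend on the degree (Example~\ref{ex: long}).
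One consequence is that the rational orbits of a non-special $F$ have uniformly bounded size (Corollary~\ref{cor: bounded}).
The main step is a geometric statement that holds for every correspondence, reducible or not.

\begin{theorem}\label{thm: growth}
Let $F$ be a correspondence and let $\lambda>1$.
Suppose that for infinitely many $n$ the curve $X_n$ has a component of genus at most one on which the last coordinate has degree at least $\lambda^n$.
Then $F$ is special.
\end{theorem}

We do not know whether Theorem~\ref{thm: intro special} holds for $d=e\ge4$.
By Theorem~\ref{thm: growth}, the components of genus at most one in a counterexample would have subexponential degree.

A comment on the formulation is needed.
The theorem in \cite{Hyde} is phrased in terms of rational endpoints $p_0,p_n$, and it identifies $X_n$ with the normalization of its image under $(p_0,p_n)$.
When this endpoint map is birational onto its image, rational endpoints come from $K$-chains with finitely many exceptions, so our results apply to that phrasing.
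This is the case if $\gcd(d,e)=1$, for instance.
In general one must work with chains.
For $y^3=x^3+1$, every $X_n$ is irreducible by Kummer theory, and $F$ is not exceptional because $X_1$ has genus one.
Yet the endpoint curve $y^3=x^3+12$ has infinitely many points over a suitable number field.

\subsection{Related work}
The three families, and the plan of studying $X_n$ as a fiber product of two maps of very different degrees, come from \cite{Hyde}.
That paper uses a genus bound of Hyde and Zieve \cite[Ch.~5]{thesis}; see Pakovich \cite{PakLower} for bounds of the same kind.
We use instead the orbifold inequality of Pakovich \cite{PakSemi}, who applied it to towers of commutative squares in \cite{PakFin}.

The closest precedent for Theorem~\ref{thm: intro special} is Pakovich's description \cite{PakOrbit} of the pairs $A,U$ for which every curve $A^{n}(x)=U(y)$ has a component of genus at most one.
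The case $U=y^m$ is due to Cahn, Jones, and Spear \cite{CJS}.
In that setting one map is fixed, so the number of components stabilizes.
For a correspondence it need not stabilize, and we use Poincar\'e recurrence on the space of components to find a periodic pattern.
The stable degree in that argument is analogous to Cohn's limit degree \cite{Cohn}.

\section{Foundations and orbifolds}

Curves are smooth and projective over $\CC$, maps are nonconstant, and fiber products are normalized.
Curves are irreducible unless they arise as fiber products.
We use Faltings's theorem \cite[Thm.~3]{Faltings} in the following form: a curve of genus at least two over a finitely generated field of characteristic zero has finitely many rational points.

Let $e_h(q)$ be the ramification index of a map $h$ at $q$.
The \textbf{total ramification} $\sum_q(e_h(q)-1)$ of a degree $D$ map between curves of genus at most one is at most $2D$.
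If $h'$ is the base change of $h$ along $k$, then the local monodromy of $h'$ at $q$ is the $e_k(q)$th power of the local monodromy of $h$ at $k(q)$.
This is Abhyankar's lemma.

\subsection{Orbifolds}
An \textbf{orbifold} on a curve $C$ of genus $\gamma$ is a function $\nu:C\to\{1,2,\dots,\infty\}$ equal to $1$ outside a finite set.
Its \textbf{signature} is the list of its values greater than $1$.
Put
\[
\kappa(\nu):=2\gamma-2+\sum_{p\in C}\Big(1-\frac1{\nu(p)}\Big).
\]
Every value is taken to divide $\infty$.
For $h:C'\to C$, define
\[
h^*\nu(q):=\frac{\nu(h(q))}{\gcd(\nu(h(q)),e_h(q))}.
\]
We say $h$ \textbf{covers} $\nu$ if $e_h(q)\mid\nu(h(q))$ for all $q$.
Let $\nu_h(p)$ be the least common multiple of the ramification indices of $h$ over $p$.
Thus $h$ covers $\nu$ exactly when $\nu_h\mid\nu$.

\begin{lemma}[{cf.\ \cite[Prop.~3.2, Thms.~4.1, 4.2]{PakSemi}}]\label{lemma: orbifold}
Let $h$ and $k$ be maps.
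\begin{enumerate}
\item $\kappa(h^*\nu)\ge\deg h\cdot\kappa(\nu)$, with equality if and only if $h$ covers $\nu$.
\item $(hk)^*\nu=k^*h^*\nu$. Moreover, $hk$ covers $\nu$ if and only if $h$ covers $\nu$ and $k$ covers $h^*\nu$.
\item If $h'$ is the base change of $h$ along $k$, then $\nu_{h'}=k^*\nu_h$. In particular, if $h$ covers $\nu$, then every component of $h'$ covers $k^*\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Hurwitz,
\[
\kappa(h^*\nu)-\deg h\cdot\kappa(\nu)=\sum_q\frac{e_h(q)-\gcd(e_h(q),\nu(h(q)))}{\nu(h(q))},
\]
which gives (1).
Part (2) holds because ramification indices multiply, and (3) is Abhyankar's lemma.
\end{proof}

\subsection{Signatures}
We recall some classical facts; see \cite[App.~E]{Milnor} for uniformization.
If $\kappa(\nu)>0$, then $\kappa(\nu)\ge1/42$, and in fact $\kappa(\nu)\ge1/24$ unless the signature is $(2,3,7)$.
If $\kappa(\nu_h)<0$, then the Galois closure of $h$ has genus zero.
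Its group is then cyclic, dihedral, $A_4$, $S_4$, or $A_5$.
In the first two cases the signature of $\nu_h$ is $(m,m)$ or $(2,2,m)$, and the group has order $m$ or $2m$.

We call $\nu$ \textbf{Euclidean} if $\kappa(\nu)=0$.
Then either $C$ has genus one and $\nu=1$, or $C=\PP^1$ and the signature is one of
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(\infty,\infty),\quad(2,2,\infty).
\]
A Euclidean orbifold has a \textbf{uniformization} $\theta:\CC\to C$.
This map identifies $C\setminus\nu\inv(\infty)$ with $\CC/\Gamma$ for a discrete group $\Gamma$ of affine maps, and it satisfies $e_\theta=\nu\circ\theta$.
It is unique up to an affine change of variable.
The maps $h$ covering $\nu$ correspond to the finite index subgroups of $\Gamma$, and such a subgroup uniformizes $h^*\nu$.
The translations in $\Gamma$ form a lattice $\Lambda$ of rank one or two, which has finite index in $\Gamma$.

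For the first four signatures, $\pi_\nu:\CC/\Lambda\to\PP^1$ is a cyclic quotient of degree $\max\nu$.
A map covering $\nu$ lifts to these genus one curves.
It follows that, for $X_1\cong\PP^1$, the correspondence $F$ is a Latt\`es pair exactly when $f$ and $g$ cover a finite-valued Euclidean orbifold $\nu$ and $f^*\nu=g^*\nu$.

\begin{lemma}\label{lemma: parity}
Let $\nu$ be a finite-valued Euclidean orbifold on $\PP^1$ and let $m=\max\nu$.
Then $\kappa(k^*\nu)\in\frac2m\ZZ$ for every map $k$ to $\PP^1$.
\end{lemma}

\begin{proof}
The base change of $\pi_\nu$ along $k$ has degree $m$, and all its ramification indices over $q$ equal $k^*\nu(q)$.
The Euler characteristic of its source is therefore $-m\kappa(k^*\nu)$, and this number is even.
\end{proof}

\section{Low-genus towers}

The three lemmas of this section show that a Euclidean structure on a tower is unique, that it absorbs small extensions, and that it exists when a large extension persists along the tower.

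\begin{lemma}\label{lemma: unique}
Let $\nu\ne\nu'$ be Euclidean orbifolds on $C$ and let $\mu=\gcd(\nu,\nu')$.
Then $\kappa(\mu)<0$, and a map covering both $\nu$ and $\nu'$ has degree at most $2/|\kappa(\mu)|$.
\end{lemma}

\begin{proof}
The orbifold $\mu$ properly divides $\nu$ or $\nu'$, so $\kappa(\mu)<0$.
A map $h$ covering both also covers $\mu$, so $-2\le\kappa(h^*\mu)=\deg h\cdot\kappa(\mu)$.
\end{proof}

\begin{lemma}\label{lemma: absorb}
Let $h:C_1\to C$ cover a Euclidean orbifold $\nu$, and let $k:C_2\to C$ satisfy $\deg h>12\deg k$.
If the fiber product of $h$ and $k$ has a component $W$ of genus at most one, then $k$ covers $\nu$.
\end{lemma}

\begin{proof}
Let $h':W\to C_2$ and $k':W\to C_1$ be the projections, so that $\deg h'/\deg k'=\deg h/\deg k$.
Suppose that $e_k(q)\nmid\nu(p)$, where $p=k(q)$.
Then $\nu(p)$ is finite, hence at most $6$.
The indices of $h'$ over $q$ divide $\nu(p)$, so $W$ has at least $\deg h'/6$ points over $q$.
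Each of them is critical for $k'$, since $e_k(q)$ divides no index of $h$ over $p$.
Thus $\deg h'/6\le2\deg k'$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lemma: tower}
Let $C_0\leftarrow C_1\leftarrow\cdots$ be a tower of unbounded degree whose steps have degree at most $d$.
Let $h_0$ be a map to $C_0$ of degree $D>\max(60,4d)$.
Suppose that for every $l$ the base change $h_l$ of $h_0$ to $C_l$ has an irreducible source of genus at most one.
Then there are an index $j$ and a Euclidean orbifold $\nu$ on $C_j$ covered by every $C_l\to C_j$ with $l\geq j$.
We may take $\nu$ to be $\nu_{h_j}$, possibly with its values greater than $2$ replaced by $\infty$.
\end{lemma}

\begin{proof}
Each $h_l$ has at most $2D$ critical values, so $\kappa(\nu_{h_l})\le2D$.
Since the tower has unbounded degree, Lemma~\ref{lemma: orbifold} forces $\kappa(\nu_{h_l})\le0$ for all $l$.
If equality holds for $l=j$, then it holds for all $l\ge j$, and $\nu=\nu_{h_j}$ works by Lemma~\ref{lemma: orbifold}(1).

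Otherwise, since $D>60$, every $\nu_{h_l}$ has signature $(m_l,m_l)$ or $(2,2,m_l)$ with $m_l\ge D/2>2d$.
Replacing $m_l$ by $\infty$ gives a Euclidean orbifold $\mu_l$.
Let $k:C_{l+1}\to C_l$ be a step of the tower.
The value of $\nu_{h_{l+1}}=k^*\nu_{h_l}$ is at least $m_l/d>2$ above the points of value $m_l$, and at most $2$ elsewhere.
Hence $\mu_{l+1}=k^*\mu_l$.
By Lemma~\ref{lemma: orbifold}(1), $k$ covers $\mu_l$, and we may take $j=0$.
\end{proof}

\section{Correspondences}

Put $X_0=\PP^1$.
Let $f_n,g_n:X_n\to X_{n-1}$ forget the last and the first coordinate, respectively, so that $f_1=f$, $g_1=g$, and $g_nf_{n+1}=f_ng_{n+1}$.
The curve $X_{n+1}$ is the fiber product of $f_n$ and $g_n$.
Write $f_{i,j}:=f_if_{i+1}\cdots f_j$.
Then $f_{i+1,j+1}$ is the base change of $f_{i,j}$ along $g_i$, and the same holds with $f$ and $g$ exchanged.
If $X_n$ is irreducible of genus at most one, then so is every $X_j$ with $j\le n$.

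\subsection{Irreducible iterates}
The first lemma is essentially \cite[Lem.~4.7]{Hyde}.

\begin{lemma}\label{lemma: genus zero}
If $X_n$ is irreducible of genus at most one, then $X_{n-1}$ has genus zero.
\end{lemma}

\begin{proof}
If not, there is a $j$ with $1\le j<n$ such that $X_{j-1},X_j,X_{j+1}$ have genera $0,1,1$.
Then $f_{j+1}$ and $g_{j+1}$ are unramified.
By Abhyankar's lemma, all indices of $f_j$ and $g_j$ over a point $p$ have a common value $\nu(p)$.
The orbifold $\nu$ is Euclidean, and $f_j,g_j$ correspond to subgroups of $\Gamma$ acting freely, hence to subgroups of $\Lambda$.
So both maps factor through $\pi_\nu$, and $X_{j+1}$ is reducible, a contradiction.
\end{proof}

Next we find how long the genus stays small in the first two families; compare \cite[Thm.~4.10]{Hyde}.
Let $P_D$ denote $z^D$ in the power case and $T_D$ in the Chebyshev case.

\begin{lemma}\label{lemma: level}
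Let $F$ have power or Chebyshev type of level $k\ge1$, with $d\geq 2$, and put $D=d^{k+1}$.
\begin{enumerate}
\item $X_{k+1}\cong\PP^1$, and $f_{1,k+1}=P_D$ in a suitable coordinate.
\item If $F$ does not have level $k+1$ and $D\ge8$, then $X_{k+2}$ is irreducible of genus at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose inductively that $f_{1,j}=P_M$, where $M=d^j$ and $j\le k$.
The base change of $z^M$ along $z^ah^{d^k}$ is $z^M$.
In the power case this gives $f_{2,j+1}=z^M$, hence $f_{1,j+1}=P_{dM}$.

In the Chebyshev case, $\pi$ and $\tilde g$ generate $\CC(z)$, so the square $g\pi=\pi\tilde g$ is a fiber product.
Hence the Galois map $\pi(z^M)$ is its own base change along $g$.
Now $T_M$ is the quotient of this Galois map by $z\mapsto1/z$.
Its base change $f_{2,j+1}$ is therefore the quotient by some $z\mapsto\zeta/z$ with $\zeta^M=1$, which is $\pm T_M$.
Finally, $T_d(\pm T_M)$ equals $T_{dM}$ up to the sign of the variable.

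(2) The map $f_{2,k+2}$ is the base change of $P_D$ along $g$.
It is totally ramified over $\infty$, so $X_{k+2}$ is irreducible.
In the power case it is also totally ramified over $0$.
In the Chebyshev case $g$ maps $\pm1$ into $\{\pm1\}$ with odd indices, because $\pi$ is its own base change.
Each of these two points then contributes at least $(D-2)/2$ to the total ramification.
In either case we have found a contribution of at least $2D-3$.

By hypothesis $g$, or $\tilde g$ in the Chebyshev case, has a zero or pole $\alpha\in\CC^\times$ whose order is not divisible by $D$.
In the Chebyshev case $\alpha\ne\pm1$, and $\pi(\alpha)$ is a pole of $g$ of the same order.
So at one more point the local monodromy of $f_{2,k+2}$ is a nontrivial power of a $D$-cycle, which contributes at least $D/2$.
The total ramification exceeds $2D$, so the genus is at least two.
\end{proof}

The smallest degree needs a separate argument.

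\begin{lemma}\label{lemma: two two}
If $d=e=2$ and $X_5$ is irreducible of genus zero, then $F$ is a Latt\`es pair.
\end{lemma}

\begin{proof}
We omit the subscripts on $f$ and $g$.
Two quadratic rational functions have an irreducible fiber product of genus zero exactly when they share one critical value and not the other.
So for $j\le3$, the maps $f,g:X_{j+1}\to X_j$ have critical values $\{a_j,b_j\}$ and $\{a_j,c_j\}$, with $a_j,b_j,c_j$ distinct.
By Abhyankar's lemma,
\begin{equation}\label{eqn: abc}
g\inv(b_j)=\{a_{j+1},b_{j+1}\},\qquad f\inv(c_j)=\{a_{j+1},c_{j+1}\}\qquad(j\le2).
\end{equation}
For $j=0,1$ it follows that
\[
u_j:=f(b_{j+1})=fg(a_{j+2})=gf(a_{j+2})=g(c_{j+1}),
\]
and \eqref{eqn: abc} shows that $u_j\ne b_j,c_j$.
Moreover,
\[
f(u_1)=gf(c_2)=g(c_1)=u_0,\qquad g(u_1)=fg(b_2)=f(b_1)=u_0.
\]
Thus $f\inv(u_0)=\{b_1,u_1\}$ and $g\inv(u_0)=\{c_1,u_1\}$, and in particular $u_0\ne a_0$.
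Let $\nu$ have the value $2$ at $a_0,b_0,c_0,u_0$.
Both maps cover $\nu$, and both pull it back to the orbifold with value $2$ at $a_1,b_1,c_1,u_1$.
\end{proof}

\begin{theorem}\label{thm: six}
Let $2\le d\le e$ and $n\ge6$, and suppose that $X_n$ is irreducible.
Then $X_n$ has genus at most one if and only if $F$ has power or Chebyshev type of level $n-1$, or is a Latt\`es pair.
\end{theorem}

\begin{proof}
For the first two families, sufficiency is Lemma~\ref{lemma: level}(1).
Suppose that $f_j$ and $g_j$ cover a Euclidean orbifold and have the same pullback $\mu$.
Then $f_{j+1}$ and $g_{j+1}$ cover $\mu$, and they have the same pullback because $g_jf_{j+1}=f_jg_{j+1}$.
So for a Latt\`es pair, $X_n$ carries a Euclidean orbifold and has genus at most one.

Now suppose that $X_n$ has genus at most one.
Then $X_0,\dots,X_5$ have genus zero by Lemma~\ref{lemma: genus zero}, and by Lemma~\ref{lemma: two two} we may assume that $e\ge3$.
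Put $r=2$ if $d\ge3$, and $r=3$ if $d=2$.
For $0\le i\le6-r$, let $\nu_i$ be the orbifold on $X_i$ attached to $f_{i+1,i+r}$.
Then $\nu_{i+1}=g_{i+1}^*\nu_i$, so
\begin{equation}\label{eqn: growth}
\kappa(\nu_{i+1})\ge e\,\kappa(\nu_i).
\end{equation}

\medskip
\textbf{Step 1: $\kappa(\nu_0)\le0$.}
For $p\in X_{6-r}$, let $t(p)$ be the sum of the contributions to the total ramification of $f_{7-r},\dots,f_6$ from points above $p$.
Then $\sum_pt(p)\le r(2d-2)+2$.
Also $1-1/\nu_{6-r}(p)\le t(p)/2$, with strict inequality if $t(p)\ge2$.
Therefore
\begin{equation}\label{eqn: top}
\kappa(\nu_{6-r})\le r(d-1)-1,
\end{equation}
and equality forces $t(p)\le1$ for all $p$.
We combine this with \eqref{eqn: growth}.
\begin{itemize}
\item If $d\ge4$, then $\kappa(\nu_0)\le(2d-3)/d^4\le5/256<1/42$.
\item If $d=3$, then $\kappa(\nu_0)\le1/27<1/24$, and no value of $\nu_0$ is divisible by $7$.
\item If $d=2$, then $\kappa(\nu_0)\le2/27<1/8$, and all values of $\nu_0$ divide $8$.
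\end{itemize}
In each case $\kappa(\nu_0)\le0$.

\medskip
\textbf{Step 2: if $\kappa(\nu_0)=0$, then $F$ is a Latt\`es pair.}
First we note that no local monodromy of any $f_{i+1,i+r}$ is a transposition.
Otherwise it would be a power of the local monodromy of $f_{1,r}$ at some point $p$.
That permutation would have one cycle of length $2$ and all other cycles odd, so $\nu_0(p)$ would be $2$ or $6$.
Consider the Euclidean orbifold $f_{1,r}^*\nu_0$ above $p$.
In the first case it takes the value $2$ at $d^r-2\ge6$ points.
In the second case $d\ge3$, and it takes the value $3$ at one point and even values at three or more points.
Neither is possible.

Next we show that $\kappa(\nu_2)<1/3$ if $d\ge3$, and that $\kappa(\nu_2)\le1/3$ if $d=2$.
For $d\ge3$ we have $\kappa(\nu_2)\le(2d-3)/e^2\le1/3$.
Equality throughout would require equality in \eqref{eqn: top}.
Then $f_{5,6}$ would have a transposition as local monodromy below any critical point of $f_6$, which we have excluded.

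For $d=2$, let $\eta$ be the orbifold attached to $f_{4,5}$.
The count in Step 1 gives $\kappa(\eta)\le0$.
At each point $p$, the value $\nu_3(p)$ is $\eta(p)$ or $2\eta(p)$.
In the latter case $p$ adds $1/(2\eta(p))$ to $\kappa(\nu_3)-\kappa(\eta)$, and a critical point of $f_6$ lies above $p$.
If $\eta(p)=1$, then at least two critical points lie above $p$, since there are no transpositions.
So each of the at most four critical points of $f_6$ accounts for at most $1/4$.
Hence $\kappa(\nu_3)\le1$ and $\kappa(\nu_2)\le1/3$.

Let $m=\max\nu_0$; then $m\le6$, and $m\le4$ if $d=2$.
Since $\kappa(\nu_2)\geq0$, Lemma~\ref{lemma: parity} gives $\kappa(\nu_2)=0$, and so $\kappa(\nu_1)=0$ as well.
Hence $g_1$ covers $\nu_0$ and $g_2$ covers $\nu_1$.
The map $f_1$ covers $\nu_0$, so $\nu':=f_1^*\nu_0$ is Euclidean.
It remains to prove that $\nu'=\nu_1$.

The map $g_2$ covers $\nu'$, being a base change of $g_1$.
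The map $f_{2,r}$ covers $\nu'$ as a right factor of $f_{1,r}$, and it covers $\nu_1$ as a left factor of $f_{2,r+1}$.
So the fiber product $X_{r+1}\to X_1$ of $g_2$ and $f_{2,r}$ covers both $\nu'$ and $\nu_1$.
Suppose that $\nu'\ne\nu_1$, and let $\mu=\gcd(\nu',\nu_1)$.
Then $\kappa(\mu)$ is a negative multiple of $1/m$, and Lemma~\ref{lemma: unique} gives
\[
d^{r-1}e\le2/|\kappa(\mu)|\le2m.
\]
This is impossible for $d=2$.
For $d\ge3$ it forces $d=3$, $m=6$, and $\kappa(\mu)=-1/6$.
As $\mu$ divides a Euclidean orbifold, its signature is then $(2,3,3)$.
The cubic map $f_2$ covers $\mu$, so it has at most one point of index $2$.
It has none, because its total ramification is even.
Then all indices of $f_2$ and of its base change $f_3$ are odd, so $\nu_1$ has only odd values.
This contradicts $\mu\mid\nu_1$.

\medskip
\textbf{Step 3: if $\kappa(\nu_0)<0$, then $F$ has power or Chebyshev type.}
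Let $G$ be the monodromy group of $f_{1,r}$.
If $d\ge3$, then $d^2$ divides $|G|$ but not $12$, $24$, or $60$.
If $d=2$, then $G$ is a $2$-group.
So $G$ is cyclic or dihedral.
A point stabilizer has trivial core, so it is trivial or generated by a reflection.
Thus $f_{1,r}$ is $z^{d^r}$ or $T_{d^r}$ in suitable coordinates, or else it is Galois with dihedral group.

We first exclude the last possibility.
In that case let $G=H_0\supset\dots\supset H_r=1$ be the subgroups corresponding to $X_0,\dots,X_r$.
An irreducible base change of $f_{1,r}$ is Galois with the same chain of subgroups.
The map $f_{2,r}$ is Galois with group $H_1$, and it is the left factor of $f_{2,r+1}$ corresponding to $H_{r-1}$.
Hence $H_{r-1}$ is normal and $G/H_{r-1}\cong H_1$.
For $d\ge3$ this is absurd, because a normal subgroup of index at least $3$ in a dihedral group is cyclic and has noncyclic quotient.

For $d=2$, it shows that $f_{1,2}$ and its base changes $f_{j+1,j+2}$, $j\le4$, are Galois with group $(\ZZ/2)^2$.
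For such a cover of $\PP^1$, let $n_1,n_2,n_3$ count the critical values belonging to the three involutions.
These numbers have the same parity, and the genus is $n_1+n_2+n_3-3$.
Base change along a map of degree $e$ multiplies each $n_i$ by $e$ modulo $2$.
The $n_i$ all equal $1$ for both $f_{1,2}$ and $f_{2,3}$, so $e$ is odd.
Therefore the $n_i$ are odd for $f_{5,6}$, and $X_6$ has genus zero.

Let $S_j\subset X_j$ be the pair of critical values of $f_{j+1}$.
For $j\le4$, the map $f_{j+1,j+2}$ has a third critical value $c_j\notin S_j$, and $S_{j+1}=f_{j+1}\inv(c_j)$.
For $j\le3$, the map $f_{j+1,j+3}$ has signature $(2,2,4)$.
It has a point of index $4$ only if $c_{j+1}$ is a critical point of $f_{j+1}$, so this must be the case.
Now take $i=0$ or $1$.
The critical values of $f_{i+2}$ and $f_{i+4}$ lie over $c_i$ and produce the index $4$.
Those of $f_{i+3}$ and $f_{i+5}$ lie over a single point of $S_i$ and, together with $f_{i+1}$, produce the index $8$.
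So the orbifolds of $f_{1,5}$ and $f_{2,6}$ both have signature $(2,4,8)$ and $\kappa=1/8$.
This contradicts Lemma~\ref{lemma: orbifold}, since the second is the pullback of the first by $g$.

Thus $f_{1,r}=P_{d^r}$.
A point stabilizer in $G$ lies in only one subgroup of each index $d^i$, so we may choose coordinates in which $f_1=\dots=f_r=P_d$.
Put $M=d^{r-1}\ge3$.
Then $P_M=f_{2,r}$ is the base change of $P_M=f_{1,r-1}$ along $g$.

In the power case, this says that the orders of $g$ at $0$ and $\infty$ are prime to $M$, and that its orders elsewhere are divisible by $M$.
So $F$ has power type of level $r-1$.

In the Chebyshev case, the Galois closure of the base change is a component of the base change of the Galois closure $\pi(z^M)$.
Both have degree $2M$, so they coincide.
The dihedral group of order $2M$ has a unique cyclic subgroup of index two.
Hence $\pi$ is its own base change along $g$, which gives $\tilde g$ with $g\pi=\pi\tilde g$ and $\tilde g(1/z)=1/\tilde g(z)$.
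Moreover $z^M$ is its own base change along $\tilde g$.
So $F$ has Chebyshev type of level $r-1$.

Finally, $d^r\ge8$, so Lemma~\ref{lemma: level}(2) raises the level step by step to $n-1$.
\end{proof}

\begin{example}\label{ex: five}
Let
\[
f(z)=z^2,\qquad g(z)=1-\Big(\frac{2z-6}{7z-3}\Big)^2.
\]
These maps have different critical points, so they parametrize a correspondence of degree $(2,2)$.
We use the notation of Lemma~\ref{lemma: two two}, and write points of $X_2$ as pairs $(z,w)$ with $g(z)=f(w)$, so that $f_2=z$ and $g_2=w$.
The critical values are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
j&a_j&b_j&c_j\\ \hline
0&\infty&0&1\\
1&1&-3/5&-1\\
2&(-1,-3/5)&(21/19,-3/5)&(-1,3/5)\\ \hline
\end{array}
\]
Hence $X_4$ is irreducible of genus zero.
A common critical value of $f_4$ and $g_4$ would give $f_2(b_2)=g_2(c_2)$, but $21/19\ne3/5$.
So $X_5$ is irreducible of genus one, and there are infinitely many $K$-chains of length $5$ over a suitable number field $K$.

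The critical values of $f_1f_2f_3$ are $\infty,0,1,9/25,441/361$, and those of $g_1g_2g_3$ are $\infty,0,1,9/25,-15$.
For power or Chebyshev type of level at least $2$, and for a Latt\`es pair, $f_{1,3}$ has at most four critical values.
Level $1$ requires a critical value of $f_2$ to be a critical point of $f_1$.
This fails here, and it fails for the transpose, since the critical points of $g$ are $3$ and $3/7$.
So neither $F$ nor its transpose lies in any of the three families.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm: intro six}]
Truncation gives infinitely many $K$-chains of length $6$.
So $X_6$ has genus at most one by Faltings's theorem, and Theorem~\ref{thm: six} applies.
The last assertion is Example~\ref{ex: five}.
\end{proof}

\subsection{Reducible iterates}
Now let $F$ be arbitrary.
Let $\Sigma$ be the set of sequences $\omega=(Y_0,Y_1,\dots)$ in which $Y_j$ is a component of $X_j$ and $f_j(Y_j)=Y_{j-1}$.
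It is an inverse limit of finite sets under surjective maps, hence a compact metrizable space.
For $i\le j$, let $Y_{i,j}=Y_{i,j}(\omega)$ be the component of $X_{j-i}$ obtained from $Y_j$ by forgetting the first $i$ coordinates.
The \textbf{shift} $\sigma(\omega):=(Y_{1,1},Y_{1,2},\dots)$ is continuous, and $Y_{i,j}(\sigma\omega)=Y_{i+1,j+1}(\omega)$.
All maps between the curves $Y_{i,j}$ below are the forgetful ones.

The function field of $Y_{i,j}$ is generated by the coordinates $x_i,\dots,x_j$.
So for $s\le j\le l$,
\begin{equation}\label{eqn: component}
Y_{0,l}\ \text{ is a component of }\ Y_{0,j}\times_{Y_{s,j}}Y_{s,l}.
\end{equation}
In particular the degree of $Y_{0,l}\to Y_{s,l}$ does not increase with $l$.
Put
\[
\beta_j(\omega):=\log\deg(Y_{0,j}\to Y_{1,j}),\qquad\beta(\omega):=\lim_{j\to\infty}\beta_j(\omega).
\]
The functions $\beta_j$ are continuous, take values in $[0,\log e]$, and decrease with $j$.
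Let $\Sigma'\subseteq\Sigma$ be the closed set on which every $Y_j$ has genus at most one.
Note that $\sigma(\Sigma')\subseteq\Sigma'$.

\begin{proof}[Proof of Theorem~\ref{thm: growth}]
\textbf{Step 1: an invariant measure.}
Extend the given component of $X_n$ to a point $\omega_n\in\Sigma$.
Let $\rho_n$ be the average of the point masses at $\sigma^i\omega_n$ for $0\le i<n$, and let $\rho$ be a weak limit point of the $\rho_n$.
Then $\rho$ is a $\sigma$-invariant probability measure.

Fix $j$.
For $i\le n-j$, the $j$th term of $\sigma^i\omega_n$ has genus at most one, so $\rho(\Sigma')=1$.
For the same $i$ we have $\beta_j(\sigma^i\omega_n)\ge\beta_{n-i}(\sigma^i\omega_n)$, while
\[
\sum_{i=0}^{n-1}\beta_{n-i}(\sigma^i\omega_n)=\log\deg\big(Y_{0,n}(\omega_n)\to Y_{n,n}(\omega_n)\big)\ge n\log\lambda.
\]
Hence $\int\beta_j\,d\rho\ge\log\lambda$ for all $j$, and so $\int\beta\,d\rho>0$.
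A positive value of $\beta$ is at least $\log2$.
By the Poincar\'e recurrence theorem, the set
\[
\Sigma'':=\Big\{\omega\in\Sigma':\sum_{i\ge0}\beta(\sigma^i\omega)=\infty\Big\}
\]
has positive measure.

\medskip
\textbf{Step 2: a recurrent pattern.}
Let $Z$ be a component of some $X_j$, and let $\nu$ be a Euclidean orbifold on $Z$.
We define two Borel subsets of $\Sigma'$.
\begin{itemize}
\item $R(Z)$ consists of the $\omega$ with $Y_j=Z$ for which every $Y_l\to Z$ is an isomorphism.
\item $E(Z,\nu)$ consists of the $\omega$ with $Y_j=Z$ for which the maps $Y_l\to Z$ all cover $\nu$ and have unbounded degree.
\end{itemize}
Let $\omega\in\Sigma''$, and choose $s$ such that
\[
D:=\lim_{l\to\infty}\deg(Y_{0,l}\to Y_{s,l})=\exp\sum_{i<s}\beta(\sigma^i\omega)>\max(60,4d).
\]
Choose $j\ge s$ at which this limit is attained.
By \eqref{eqn: component}, for $l\ge j$ the map $Y_{0,l}\to Y_{s,l}$ is the whole base change of $Y_{0,j}\to Y_{s,j}$.
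If the tower $(Y_{s,l})_l$ has bounded degree, then $\sigma^s\omega$ lies in some $R(Z)$.
Otherwise Lemma~\ref{lemma: tower} shows that $\sigma^s\omega$ lies in some $E(Z,\nu)$.
Here $\nu$ is read off from one of the countably many forgetful maps between components, so only countably many pairs $(Z,\nu)$ occur.

Since $\rho$ is invariant, one of the sets $R(Z)$ or $E(Z,\nu)$ has positive measure.
By recurrence, it contains both $\omega$ and $\sigma^m\omega$ for some $\omega$ and some $m\ge1$.
Fix this $\omega$, let $j$ be the index with $Z\subseteq X_j$, and put $W=Y_{0,m+j}$.
There are two maps
\[
u:W\to Y_{0,j}=Z,\qquad v:W\to Y_{m,m+j}=Z.
\]
If $x$ is the first coordinate on $Z$, then the coordinates on $W$ satisfy $x_0=xu$ and $x_m=xv$.

\medskip
\textbf{Step 3: the commuting maps.}
If the set is $R(Z)$, then $u$ is an isomorphism.
So \eqref{eqn: special} holds with $Y=W$, with $A$ the identity, and with $B=u\inv v$.

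Suppose the set is $E(Z,\nu)$.
Then $u$ covers $\nu$.
For $l\ge m+j$, the maps $h_l:Y_{m,l}\to Z$ cover $\nu$ and have unbounded degree.
By \eqref{eqn: component}, $Y_{0,l}$ is a component of the fiber product of $v$ and $h_l$.
Lemma~\ref{lemma: absorb} therefore shows that $v$ covers $\nu$.
By Lemma~\ref{lemma: orbifold}, the maps $Y_{0,l}\to W$ cover both of the Euclidean orbifolds $u^*\nu$ and $v^*\nu$.
Their degrees are unbounded, so $u^*\nu=v^*\nu$ by Lemma~\ref{lemma: unique}.

Let $\theta:\CC\to W$ uniformize this orbifold, with translation lattice $\Lambda$.
Both $u\theta$ and $v\theta$ uniformize $\nu$, so $v\theta(z)=u\theta(az+b)$ for some $a\ne0$ and $b$.
Consequently
\[
x_m\theta(z)=x_0\theta(az+b).
\]
If $a\ne1$, we move the origin so that $b=0$.
Both $\Lambda$ and $a\Lambda$ have finite index in the translation lattice of $u\theta$.
So $ka\Lambda\subseteq\Lambda$ for some integer $k\ge1$, and we take $k=1$ if $a=1$.

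Let $Y$ be the smooth completion of $\CC/\Lambda$.
Let $A$ and $B$ be the self-maps of $Y$ induced by $z\mapsto kz$ and $z\mapsto kaz+b$.
They commute.
The maps $x_i\theta$ descend to $Y$, where they satisfy \eqref{eqn: special}.
We are in case (a) if $a=1$.
Otherwise we are in case (b) or (c), according as $\Lambda$ has rank one or two.
\end{proof}

We can now remove the irreducibility hypothesis on the iterates.

\begin{theorem}\label{thm: uniform}
Suppose that $d\ne e$, or that $d=e\le3$.
There is an effectively computable $N=N(d,e)$ with the following property.
If $F$ has degree $(d,e)$, the curve $\C_F$ is irreducible, and $X_N$ has a component of genus at most one, then $F$ is special.
Moreover, $m$ and the degrees of all the maps in \eqref{eqn: special} may be taken to be at most $N$.
\end{theorem}

\begin{proof}
Suppose first that every $X_n$ has a component of genus at most one.
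If $d\ne e$, we may assume that $d<e$.
On any component of $X_n$, the map $(x_i,x_{i+1})$ factors through the irreducible curve $X_1$, so $\deg x_{i+1}=(e/d)\deg x_i$.
Thus $\deg x_n\ge(e/d)^n$, and $F$ is special by Theorem~\ref{thm: growth}.

The case $d=e=1$ is clear.
If $d=e\in\{2,3\}$ and all $X_n$ are irreducible, then Theorem~\ref{thm: growth} applies again.
Otherwise let $X_{n+1}$ be the first reducible iterate.
Since $d\le3$, it has a component on which $f_{n+1}$ is an isomorphism.
Then $B=g_{n+1}f_{n+1}\inv$ is a self-map of $X_n$ with $x_1=x_0B$, so $F$ is special.

Now let $V$ be the parameter space of irreducible curves $\C_F$ of degree $(d,e)$.
Let $V_n\subseteq V$ be the locus where $X_n$ has a component of genus at most one.
Equivalently, there are nonconstant maps $x_0,\dots,x_n$ of degree at most $\max(d,e)^n$, from $\PP^1$ or from a smooth Weierstrass cubic, that form a chain.
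Let $V_n'\subseteq V$ be the locus where $F$ is special with $m$ and all degrees at most $n$.
Both conditions ask for finitely many coefficients satisfying explicit polynomial equations and inequations.
So $V_n$ and $V_n'$ are constructible over $\QQ$.

The constructible sets $V_n\setminus V_n'$ decrease with $n$, and we have just shown that their intersection is empty.
A complex variety is not a countable union of proper subvarieties.
By Noetherian induction, it follows that $V_N\setminus V_N'$ is empty for some $N$.
Emptiness can be tested by elimination, so such an $N$ can be computed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro special}]
Take $N$ from Theorem~\ref{thm: uniform}.
Clearly (2) implies (1), and (1) implies (3) by Faltings's theorem.

Suppose that $F$ is special.
The data of bounded degree in \eqref{eqn: special} form a nonempty constructible set over $K$, so they may be defined over a finite extension $L$.
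Enlarge $L$ so that $Y(L)$ is infinite.
Given $n$ and $y\in Y(L)$, put $y_j=A^{n-j}B^j(y)$ for $0\le j\le n$.
Since $A$ and $B$ commute, $x_m(y_j)=x_0(y_{j+1})$ for $j<n$.
So the chains $(x_0(y_j),\dots,x_m(y_j))$ with $j<n$ join to form an $L$-chain of length $mn$.
Its first point $x_0A^n(y)$ takes infinitely many values as $y$ varies.
This proves (2).
\end{proof}

\begin{corollary}\label{cor: bounded}
Let $F$ be as in Theorem~\ref{thm: intro special}, and suppose that it is not special.
Then the number of points reachable from $p\in\PP^1(K)$ by $K$-chains is bounded independently of $p$.
\end{corollary}

\begin{proof}
There are finitely many $K$-chains of length $N$.
A point reached in $N$ or more steps is the last point of one of them.
At most $1+d+\dots+d^{N-1}$ points are reached in fewer steps.
\end{proof}

\begin{example}\label{ex: long}
Following the construction in \cite[\S1]{Hyde}, take $f=z^2$ and $g=z(z-1)^{2^k}$ with $k\ge2$.
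By Lemma~\ref{lemma: level}, $X_{k+1}$ has genus zero, while $X_{k+2}$ is irreducible of genus at least two.
So $F$ satisfies condition (1) of Theorem~\ref{thm: intro special} with $k+1$ in place of $N$, but it is not special.
Hence $N(2,2^k+1)\ge k+2$.
\end{example}

\end{document}
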